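# Convergence of Conformal Perturbation Theory in Three and Higher Dimensions in the Full Relevant Regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the renormalized perturbation series of a unitary conformal field theory on a $d$-dimensional torus converges for every relevant perturbation and every complex coupling. The theory is assumed to have a convergent operator product expansion and trace class transfer operators on tori. The proof combines a polymer renormalization group, solved to finite order, with an Onsager inequality for conformal correlators, which we derive from chessboard estimates.

**MSC (2020).** Primary 81T40; Secondary 81T08, 81T17.

**Keywords.** conformal perturbation theory; Onsager inequality; reflection positivity; renormalization group.

## 1 Introduction

This paper concerns relevant perturbations of a unitary conformal field theory (CFT) in finite volume and in dimension $d\geq3$. It contains two results. The first is that the renormalized partition function and correlation functions exist and are entire in all relevant couplings. The second is a bound on the $n$-point functions of the unperturbed theory which grows only exponentially in $n$. The second result is the analytic input for the first.

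Let $Z_M$ denote the unnormalized correlators of the CFT on a torus $M$, and let $\mathcal O$ be a field of dimension $\Delta<d$. The perturbed partition function is formally
$$
\text{“}\,Z_M\big(e^{\lambda\int_M\mathcal O}\big)=\sum_{n\geq0}\frac{\lambda^n}{n!}\int_{M^n}Z_M\big(\mathcal O(x_1)\cdots\mathcal O(x_n)\big)\,dx\,\text{”}.\tag{1.1}
$$
By power counting, a cluster of $n$ points of diameter $r$ contributes $r^{n(d-\Delta)-d}$. New counterterms are therefore needed at each of the thresholds $\Delta=\frac{n-1}{n}d$, which accumulate at $d$.

Whether the renormalized series converges is a separate question. Al. Zamolodchikov [21] proposed that it defines an entire function for rational theories in $d=2$. In higher dimensions this cannot hold for every CFT, because $\varphi^4$ is a relevant field of the free scalar in $d=3$ and its series diverges [4]. The massless scalar, however, has no finite partition function on a torus. We show that a well-defined theory on tori is enough for convergence.

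### 1.1 Outline and main results

We work under Assumption 1.6 below. The proofs apply to every $d\geq2$. Write $H_\Delta$ for the space of fields of dimension $\Delta$ and $\Omega$ for the identity field.

We use the hard-sphere cut-off. Let $g=g_0\Omega+g'\in H_{<d}$ with $g'\perp\Omega$, and let $F$ be a product of fields at points $z_1,\dots,z_k$. Set
$$
Z^\varepsilon_M(g;F)=e^{g_0|M|}\sum_{n\geq0}\frac1{n!}\int_{\substack{|x_i-x_j|\geq\varepsilon\\ |x_i-z_l|\geq\varepsilon}}Z_M\big(F\,g'(x_1)\cdots g'(x_n)\big)\,dx .\tag{1.2}
$$
This is a finite sum. Fix a basis $(e_a)$ of $H_{<d}$ with $e_a\in H_{d-y_a}$, so that $y_a>0$. The renormalized couplings are complex numbers $w=(w_a)$.

**Theorem 1.1.** *For $\varepsilon\in(0,1]$ there are polynomials*
$$
g^\varepsilon(w)=\sum_aw_ae_a+\sum_{|\alpha|\geq2,\ y\cdot\alpha\leq d}w^\alpha g^\varepsilon_\alpha,\qquad g^\varepsilon_\alpha\in H_{\leq d-y\cdot\alpha},
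$$
*and, for each $\mathcal O\in H_\delta$,*
$$
\mathcal O^\varepsilon(w)=\mathcal O+\sum_{0<y\cdot\alpha\leq\delta}w^\alpha\mathcal O^\varepsilon_\alpha,\qquad\mathcal O^\varepsilon_\alpha\in H_{\leq\delta-y\cdot\alpha},
$$
*with the following property. Let $M$ be a rectangular torus with integer sides, let $k,p\geq0$, let $\mathcal O_l\in H_{\delta_l}$, and let $z_1,\dots,z_k\in M$ be distinct points with coordinates in $3^{-p}\mathbb Z$. Then*
$$
\mathcal Z_M(w)=\lim_{\varepsilon\to0}Z^\varepsilon_M\Big(g^\varepsilon(w);\prod_{l=1}^k\mathcal O_l^\varepsilon(w)(z_l)\Big)
$$
*exists locally uniformly in $w$ and is entire. For every $\eta>0$,*
$$
|\mathcal Z_M(w)|\leq\exp\big(C|M|\,t^{d+\eta}\big),\qquad t=\max\Big(1,\max_a|w_a|^{1/y_a}\Big),\tag{1.3}
$$
*where $C$ depends on $\eta$, $p$ and the $\mathcal O_l$, but not on $M$ or $w$.*

The counterterms are local, finite in number, and independent of $M$ and of the points. For a single coupling, (1.3) and Cauchy's estimate give the following.

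**Corollary 1.2.** *For $0<\Delta<d$, the renormalized series (1.1) defines an entire function of order at most $d/(d-\Delta)$. Its $n$-th coefficient is $O(n^{-n(1-\Delta/d-\eta)})$ for every $\eta>0$. If $\Delta<d/2$, no counterterm is present, and the coefficients are the limits of the hard-sphere integrals.*

The partition function is positive at $w=0$. Normalized correlation functions are therefore meromorphic in $w$ and analytic near $0$.

To state the second result, let $D$ be the dilation operator and put $\|v\|_r=\|r^{-D}v\|$. Let $Z_\square$ be the partition function of a cubic torus, and let $Y_x(F)$ be the operator product expansion (OPE) of $F$ about $x$.

**Theorem 1.3 (Onsager inequality).** *There are $\kappa\in(0,1)$ and $c\geq1$ with the following property. Let $B(x_i,r_i)$, $1\leq i\leq n$, be disjoint open balls, let $F=\prod_iv_i(x_i)$, and put $\mathcal N=\prod_ic\|v_i\|_{\kappa r_i}$.*

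*a) If the sides of the torus $M$ are multiples of $2\ell$ and all $r_i\leq\ell$, then $|Z_M(F)|\leq Z_\square^{|M|/(2\ell)^d}\mathcal N$.*

*b) In infinite volume, $|Z_{\mathbb R^d}(F)|\leq\mathcal N$.*

*c) If all the balls lie in $B(x,r)$, then $\|Y_x(F)\|_r\leq\mathcal N$.*

For a single field, b) reads
$$
|\langle\mathcal O(x_1)\cdots\mathcal O(x_n)\rangle|\leq C^n\prod_i\Big(\min_{j\neq i}|x_i-x_j|\Big)^{-\Delta}.
$$

**Remark 1.4.** This bound fails for the free scalar in $d\geq3$. Place $\varphi$ at the $n=m^d$ points of $\{1,\dots,m\}^d$, with $m$ even. There are $(n-1)!!\geq(n/e)^{n/2}$ Wick pairings, and each contributes at least $(\sqrt d\,m)^{-(d-2)n/2}$. The correlator thus exceeds $(c'm^2)^{n/2}$ for some $c'>0$.

**Remark 1.5.** Like the results of the conformal bootstrap, our theorems concern an axiomatic class of theories. The critical Ising and $O(N)$ models in $d=3$ are expected to belong to this class. We do not prove this, and we know of no such verification for an interacting theory in $d\geq3$. We also do not treat the infinite-volume limit, the sphere, or reflection positivity of the perturbed theory.

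**Organization of the article.**

*Part 1 (Section 2): Convergence of the series.* We deduce Theorem 1.1 from Theorem 1.3. We write (1.2) as a polymer gas and use the OPE to define a renormalization map. We solve its flow order by order, and then compare the true flow with a truncation of that solution.

*Part 2 (Section 3): The Onsager inequality.* We prove Theorem 1.3, independently of Part 1. Chessboard estimates handle fields which stay away from the planes of a dyadic grid. Analytic continuation between shifted grids removes this restriction.

### 1.2 Related work

In $d=2$, Constantinescu and Flume [5] proved convergence in finite volume for strongly relevant perturbations of rational theories, those with $\Delta<1$. Zamolodchikov [21] gave numerical evidence that the partition function on the sphere is entire, and observed that the free boson is an exception. Grinza and Magnoli [9] asked for a proof for all relevant perturbations of rational theories.

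In $d\geq3$, perturbed CFTs in finite volume are the basis of Hamiltonian truncation [10], and their divergences for $\Delta\geq d/2$ have been studied order by order [7]. We know of no earlier convergence theorem for general CFTs in these dimensions, even for $\Delta<d/2$.

The model in which the thresholds are best understood is sine-Gordon [1, 6]. Meyer [16] solves its flow equation order by order in the whole subcritical range, and estimates the error of a finite truncation separately. Sections 2.3 and 2.4 use a discrete form of this technique. As in [16], and following Polchinski [19], relevant terms are integrated from the infrared end and the others from the cut-off. The polymer formalism, with its small and large sets, is due to Brydges and Yau [3, 2].

Theorem 1.3 generalizes Onsager's electrostatic inequality [18], whose versions for log-correlated and Ising fields are discussed in [11]. Chessboard estimates are taken from Fröhlich, Israel, Lieb and Simon [8]. Shifting a dyadic grid by one third is a standard device in harmonic analysis [15].

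Our assumptions combine the usual Euclidean axioms [13, 14] with a small part of the functorial ones [12, 20]. Moriwaki [17] showed that, for the free scalar in $d\geq3$, some operator products of many balls are unbounded on Fock space. We do not assume such boundedness at any fixed ratio of radius to separation. Theorem 1.3 derives it.

### 1.3 Notation and assumptions

The state space is a Hilbert space $H=\bigoplus_{\Delta\geq0}H_\Delta$, and $D=\Delta$ on $H_\Delta$. Each $H_{\leq b}$ is finite-dimensional, and $H_0=\mathbb C\Omega$ with $\|\Omega\|=1$. Put $\mathcal V=\bigcup_bH_{\leq b}$, and let $H^r$ be the completion of $\mathcal V$ under $\|\cdot\|_r$. These norms decrease in $r$. Commuting operators $P_1,\dots,P_d$ map $H_\Delta$ into $H_{\Delta+1}$. All tori are flat and rectangular.

**Assumption 1.6.**

**(A1) Correlators.** For $M=\mathbb R^d$ or a torus, distinct $x_i\in M$ and $v_i\in\mathcal V$, there are correlators $Z_M(\prod_iv_i(x_i))$. They are symmetric, multilinear, and real analytic in the points, with $\Omega(x)=1$ and $\partial_\nu v(x)=(P_\nu v)(x)$. Also $Z_{\mathbb R^d}(1)=1$ and $Z_M(1)>0$. For each $M$, each $n$ and each compact set of configurations, there are $r,C>0$ with $|Z_M(\prod_iv_i(x_i))|\leq C\prod_i\|v_i\|_r$.

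**(A2) Conformal symmetry.** Möbius maps $f$ act on fields by $v(x)\mapsto(f_xv)(f(x))$. The map $f_x:\mathcal V\to\mathcal V$ is linear if $f$ preserves orientation and antilinear otherwise. It is the identity for translations and $t^D$ for $x\mapsto tx$. The correlators on $\mathbb R^d$ are invariant under Möbius maps, and those on tori under similarities between tori, with complex conjugation if orientation is reversed. Moreover,
$$
\|f_xv\|_{r'}\leq\|v\|_r\ \text{ if }fB(x,r)\subset B(f(x),r'),\qquad\|e^{a\cdot P}v\|_{r'}\leq\|v\|_r\ \text{ if }|a|+r\leq r'.\tag{1.4}
$$

**(A3) Operator product expansion.** Each product $F$ of fields has an expansion $Y_x(F)=\sum_\Delta Y_x(F)_\Delta$ with $Y_x(F)_\Delta\in H_\Delta$. It is multilinear and translation covariant, with $Y_x(1)=\Omega$ and $Y_x(v(x+a))=e^{a\cdot P}v$. If $F$ lies in a ball $B(x,r)\subset M$ and $G$ lies outside its closure, then
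$$
Z_M(FG)=\sum_\Delta Z_M\big(Y_x(F)_\Delta(x)\,G\big),\qquad\|Y_x(F)\|_r^2=Z_{\mathbb R^d}(fF\cdot\vartheta fF).
$$
Here $f$ is any Möbius map of the ball onto a half-space, and $\vartheta$ is the reflection in the boundary of that half-space.

**(A4) Transfer operators.** For each $(d-1)$-dimensional torus $\Sigma$ there is a Hilbert space on which every slab $\Sigma\times[0,t]$, with fields $F$ in its interior, defines a trace class operator $\mathsf A(F)$. Stacking slabs multiplies the operators. Reflecting a slab in its middle plane gives the adjoint. Closing it up gives $Z_{\Sigma\times\mathbb R/t\mathbb Z}(F)=\operatorname{Tr}\mathsf A(F)$.

The inequalities (1.4) say that the conformal semigroup acts by contractions, as it does in a unitary positive-energy representation [14]. In (A1), the constants $r$ and $C$ may depend on $n$ in any way. By (A2), $Z_\square$ does not depend on the size of the cubic torus.

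## 2 Convergence of the perturbation series

In this section we take Theorem 1.3 for granted. Axiom (A4) is not otherwise used.

Put $\rho=\sqrt d$, $r_0=\rho/\kappa$ and $n_*=2^{d+2}$. Fix an integer $R\geq2r_0$ and a power $L$ of $3$ with $L\geq4n_*R$.

In Sections 2.1 and 2.2, $M$ is $\mathbb R^d$ or a torus whose sides are multiples of $L$. Statements about $Z_M$ refer to tori. The *sites* of $M$ are its integer points, and the *cell* of a site $x$ is $x+[-\frac12,\frac12)^d$. Distances between sites are measured in the supremum norm.

### 2.1 The regularized theory as a polymer gas

Let $\mathcal U\subset M$ be open. To each finite family of disjoint balls $B(x_i,r_i)\subset\mathcal U$ with $r_i\leq r_0$, attach the projective tensor product of the spaces $H^{\kappa r_i}$. It is normed so that $\prod_iv_i(x_i)$ has norm $\prod_ic\|v_i\|_{\kappa r_i}$. The empty family contributes $\mathbb C$.

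Let $\mathcal E(\mathcal U)$ be the $\ell^1$ direct sum of these spaces. Its norm is submultiplicative for products over disjoint sets. By Theorem 1.3, $Z_M$ extends continuously to $\mathcal E(M)$, and $Y_x$ extends to a contraction $\mathcal E(B(x,r))\to H^r$.

**Lemma 2.1.** *Let $r\leq r_0$, $F\in\mathcal E(B(x,\kappa r))$ and $G\in\mathcal E(\mathcal U)$, where $\mathcal U\cap B(x,r)=\emptyset$. Then $Z_M(FG)=Z_M(Y_x(F)(x)\,G)$.*

*Proof.* For products of fields in $\mathcal V$ this is (A3), because the partial sums of $Y_x(F)$ converge in $H^{\kappa r}$. Both sides are continuous in $F$ and $G$. ∎

A *polymer* is a nonempty finite set of sites which is connected by steps of length at most $R$. Two polymers are *compatible* if their distance exceeds $R$. Let $X^+$ be the open $R/2$-neighbourhood of $X$ in the supremum norm. Compatible polymers have disjoint neighbourhoods.

An *activity* $K$ assigns an element $K(X)\in\mathcal E(X^+)$ to each polymer. We require that $K(\{x\})=v(x)$ for some $v\in H^\rho$, attached to the ball $B(x,r_0)$.

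Choose $C_0\geq1$ such that at most $C_0^n$ polymers of size $n$ contain a given site, and put $\Gamma=2eC_0$. Define
$$
\|K\|=\sup_x\sum_{X\ni x}\Gamma^{|X|}\|K(X)\|,\qquad\Xi_M(K)=\sum_{\{X_i\}\text{ compatible}}Z_M\Big(\prod_iK(X_i)\Big).
$$
Theorem 1.3 a) with $\ell=L/2$ gives
$$
|\Xi_M(K)|\leq\exp\big(C|M|(1+\|K\|)\big).\tag{2.1}
$$

To keep track of the inserted fields, we allow coefficients in the algebra generated by commuting variables $s_1,\dots,s_k$ with $s_l^2=0$. Given weights $h_l>0$, we use the submultiplicative norm $|\sum_\beta c_\beta s^\beta|=\sum_\beta|c_\beta|h^\beta$. No constant in Sections 2.1 and 2.2 depends on the weights.

For $v\in\mathcal V$, put
$$
\iota(v)=\int_{[-1/2,1/2]^d}e^{x\cdot P}v\,dx\in H^\rho .
$$

**Lemma 2.2.** *Let $a\in(1/L,1]$, $u\in H_{<d}$ and $v_l\in H_{\leq\delta_l}$, and let $z_1,\dots,z_k$ be distinct sites. There is an activity $\mathcal B_a(u,v)$ with*
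$$
\Xi_M(\mathcal B_a(u,v))=\sum_\beta s^\beta Z^a_M\Big(u;\prod_{l\in\beta}v_l(z_l)\Big).
$$
*It is holomorphic and bounded for $\|u\|+\sum_lh_l\|v_l\|$ small, uniformly in $a$ and $M$, and it vanishes at $0$. Its linear part consists of $\iota(u)(x)$ at every site $x$, together with the terms $s_lv_l(z_l)$. Its terms of degree $m$ live on polymers with at most $m$ sites. Terms containing $s_l$ live on polymers containing $z_l$.*

*Proof.* In (1.2), write $e^{u_0|M|}=\prod_x(1+(e^{u_0}-1))$ and expand the product. Call a site *occupied* if it carries the factor $e^{u_0}-1$, or if its cell contains an integration point or an inserted field. Since $a\leq1<R-1$, the hard-sphere constraint factorizes over the $R$-connected components of the occupied set. Let $\mathcal B_a(X)$ be the contribution of a component $X$.

We now interpret this contribution in $\mathcal E(X^+)$. Fix a refinement of $\mathbb Z^d$ so fine that each $x_i$ is within $\kappa/(8L)$ of its nearest point $\hat x_i$. By Lemma 2.1 we may replace $u'(x_i)$ by
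$$
(e^{(x_i-\hat x_i)\cdot P}u')(\hat x_i),\qquad\text{attached to }B(\hat x_i,a/4)\subset B(x_i,a/2).
$$
By (1.4), its norm is at most $c\|u'\|_{\kappa a/8}\leq C\|u\|$. Attach $v_l(z_l)$ to $B(z_l,a/4)$. The integrals are now Bochner integrals in finitely many tensor products. If $X=\{x\}$, all the balls lie in $B(x,\rho)$, and we apply $Y_x$.

A cell contains a bounded number of points, and each occupied site contributes at least one factor of $u$ or $s_lv_l$. Hence
$$
\|\mathcal B_a(X)\|\leq\Big(C\|u\|+C\sum_lh_l\|v_l\|\Big)^{|X|}
$$
for small arguments. This gives the bound and the support properties. The linear part follows from $Y_x(v(x+\xi))=e^{\xi\cdot P}v$. ∎

### 2.2 The renormalization map

Let $\pi(x)$ be the site nearest to $x/L$. It is unique because $L$ is odd. Call $X$ *small* if $|X|\leq n_*$, and *large* otherwise. Define
$$
X'=\{\pi(x_X)\}\ \text{ for small }X,\qquad X'=\pi(X)\ \text{ for large }X,
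$$
where $x_X$ is the lexicographically first site of $X$ (of a lift, on the torus). The geometric facts we need are collected in Lemma A.1.

For a polymer $U$ of $M/L$, define
$$
(\mathcal RK)(U)=\sum_{\substack{\{X_i\}\text{ compatible}\\ \bigcup_iX_i'=U}}\ \prod_iK(X_i)_{/L}.\tag{2.2}
$$
The subscript denotes the dilation by $1/L$ of points, balls and states, which preserves the norm. If $U=\{x\}$, the right side lies in $\mathcal E(B(x,\rho))$, and we apply $Y_x$ to it.

**Proposition 2.3.** *Let the sides of $M$ be multiples of $L^2$, or let $M=\mathbb R^d$.*

*i) On a torus, $\Xi_M(K)=\Xi_{M/L}(\mathcal RK)$ for every $K$.*

*ii) The map $\mathcal R$ is holomorphic and bounded by $c$ on the ball $\|K\|<\mathsf b:=(\Gamma L^d)^{-1}$, and $\mathcal R(0)=0$. In particular, it has a Lipschitz constant $\Lambda\geq1$ on the ball of radius $\mathsf b/2$, independent of $M$.*

*Proof.* i) Group a compatible family $\{X_i\}$ according to the components $U$ of $\bigcup_iX_i'$. By Lemma A.1, polymers belonging to different components are automatically compatible, so the sum factorizes. Now use dilation invariance, and apply Lemma 2.1 with $r=r_0$ at each one-site component.

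ii) Lemma A.1 gives $\Gamma^{2|X'|}\leq\Gamma^{|X|+1}$ for every $X$. Every $X$ with $X'\subset U$ meets $\pi^{-1}(U)$. Since $|U|\leq\sum_i|X_i'|$ in (2.2),
$$
\Gamma^{2|U|}\|(\mathcal RK)(U)\|\leq c\exp\Big(\sum_{X'\subset U}\Gamma^{2|X'|}\|K(X)\|\Big)\leq c\exp\big(\Gamma L^d|U|\,\|K\|\big)\leq c\,e^{|U|}.
$$
Summing over $U$ gives $\|\mathcal RK\|\leq c\sum_{n\geq1}(eC_0/\Gamma)^n=c$. The same majorant bounds each homogeneous part of (2.2), which proves holomorphy. The Lipschitz bound is Cauchy's estimate. ∎

### 2.3 The flow equation for the coefficients

Write $\varepsilon=aL^{-N}$ with $a\in(1/L,1]$ and $N\geq0$. Dilation by $L^N$ turns the cut-off into $a$, and turns the bare data into
$$
u=L^{N(D-d)}g^\varepsilon(w),\qquad v=L^{ND}\mathcal O^\varepsilon(w).\tag{2.3}
$$

In this subsection we work on $\mathbb R^d$, with one field $\mathcal O\in H_\delta$ inserted at the origin and $s=s_1$. We consider the formal power series
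$$
K_{-N}=\mathcal B_a(u,v),\qquad K_{j+1}=\mathcal RK_j,\qquad K_j=\sum_{\mathfrak m}\mathfrak m\,K_{j,\mathfrak m}.
$$
The monomials $\mathfrak m$ are of two kinds. We attach the following data to them:

| $\mathfrak m$ | weight $\sigma$ | $d_{\mathfrak m}$ | $\iota_{\mathfrak m}$ |
|---|---|---|---|
| $w^\alpha$ | $y\cdot\alpha$ | $d$ | $\iota$ |
| $sw^\alpha$ | $y\cdot\alpha-\delta$ | $0$ | identity |

Let $u_{\mathfrak m}$ be the coefficient of $\mathfrak m$ in $u$ or in $sv$. Theorem 1.1 requires that
$$
u_{\mathfrak m}\in W_{\mathfrak m}:=H_{\leq d_{\mathfrak m}-\sigma}.
$$

Let $m$ be the degree of $\mathfrak m$. By Lemmas 2.2 and A.1, $K_{j,\mathfrak m}$ lies in the following Banach space $\mathfrak B_{\mathfrak m}$. For $\mathfrak m=w^\alpha$, it consists of the translation invariant activities on polymers with at most $m$ sites. For $\mathfrak m=sw^\alpha$, it consists of the activities on such polymers which contain $0$. In both cases we identify the one-site activities with $H^\rho$.

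Let $T$ be the derivative of $\mathcal R$ at $0$.

**Lemma 2.4.** *For $v\in H_\Delta$ we have $T\iota_{\mathfrak m}(v)=L^{d_{\mathfrak m}-\Delta}\iota_{\mathfrak m}(v)$. There are a bounded projection $\Pi$ on $\mathfrak B_{\mathfrak m}$, with range $\iota_{\mathfrak m}(W_{\mathfrak m})$ and commuting with $T$, and a number $\sigma'<\sigma$, such that*
$$
\|T^{-n}\Pi\|\leq CL^{-\sigma n},\qquad\|T^n(1-\Pi)\|\leq CL^{\sigma'n},\qquad n\geq0.
$$

*Proof.* For $\mathfrak m=sw^\alpha$, the map $T$ acts on $H^\rho$ as $L^{-D}$. For $\mathfrak m=w^\alpha$, it acts by
$$
T^nv=\sum_{x\in\mathbb Z^d,\ |x|_\infty<L^n/2}e^{L^{-n}x\cdot P}L^{-nD}v .
$$
The cells in a block, dilated by $1/L$, tile the unit cell. This gives the eigenvalue equation.

Let $\Delta_0$ be the smallest dimension larger than $d_{\mathfrak m}-\sigma$, and put $\sigma'=d_{\mathfrak m}-\Delta_0$. If there is no such dimension, take any larger number for $\Delta_0$. Since $\iota_{\mathfrak m}(v)$ equals $v$ plus terms of higher dimension,
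$$
H^\rho=\iota_{\mathfrak m}(W_{\mathfrak m})\oplus H^\rho_{\geq\Delta_0},
$$
and both summands are invariant. On the first, $T$ is diagonalizable with eigenvalues at least $L^\sigma$. On the second, (1.4) gives
$$
\|T^nv\|_\rho\leq L^{nd_{\mathfrak m}}\|L^{-nD}v\|_{\rho/2}\leq2^{\Delta_0}L^{\sigma'n}\|v\|_\rho,\qquad n\geq1.
$$
Let $\Pi_0$ be the projection onto the first summand. Since $|X'|<|X|$ whenever $|X|\geq2$, the map $T^m$ sends $\mathfrak B_{\mathfrak m}$ into $H^\rho$. Take $\Pi=T^{-m}\Pi_0T^m$. ∎

**Proposition 2.5.** *The counterterms $u_{\mathfrak m}\in W_{\mathfrak m}$, for $\mathfrak m$ of degree at least two, can be chosen so that the following holds. For each $\mathfrak m$ and each $\eta>0$, uniformly in $\varepsilon$,*
$$
\|u_{\mathfrak m}\|\leq CL^{-(\sigma-\eta)N},\qquad\|K_{j,\mathfrak m}\|\leq CL^{(\sigma-\eta)j}\quad(-N\leq j\leq0).\tag{2.4}
$$
*For each fixed $j\leq0$, the coefficient $K_{j,\mathfrak m}$ converges as $\varepsilon\to0$. The counterterms $u_{w^\alpha}$ do not depend on $\mathcal O$.*

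*Proof.* We use induction on the degree. In degree one, Lemmas 2.2 and 2.4 give
$$
K_{j,w_a}=L^{y_aj}\iota(e_a),\qquad K_{j,s}=L^{-\delta j}\mathcal O.
$$
In higher degree,
$$
K_{-N,\mathfrak m}=\iota_{\mathfrak m}(u_{\mathfrak m})+q,\qquad K_{j+1,\mathfrak m}=TK_{j,\mathfrak m}+Q_j .
$$
Here $q$ and $Q_j$ are finite sums of bounded multilinear expressions in coefficients of lower degree, whose monomials multiply to $\mathfrak m$. Weights add under multiplication. The induction hypothesis therefore gives, for every $\eta>0$,
$$
\|q\|\leq CL^{-(\sigma-\eta)N},\qquad\|Q_j\|\leq CL^{(\sigma-\eta)j},
$$
and each $Q_j$ converges as $\varepsilon\to0$.

We impose the renormalization condition $\Pi K_{0,\mathfrak m}=0$. The solution is
$$
K_{j,\mathfrak m}=-\sum_{i=j}^{-1}T^{j-1-i}\Pi Q_i+T^{j+N}(1-\Pi)q+\sum_{i=-N}^{j-1}T^{j-1-i}(1-\Pi)Q_i,\tag{2.5}
$$
and it determines the counterterm by $\iota_{\mathfrak m}(u_{\mathfrak m})=\Pi K_{-N,\mathfrak m}-\Pi q$.

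We may assume $\eta<\sigma-\sigma'$. By Lemma 2.4, the first sum in (2.5) is at most
$$
CL^{\sigma j}\sum_{i=j}^{-1}L^{-\eta i}\leq CL^{(\sigma-\eta)j}.
$$
The middle term is at most $CL^{(\sigma-\eta)j}L^{-(\sigma-\eta-\sigma')(j+N)}$. The $i$-th term of the last sum is at most $CL^{(\sigma-\eta)j}L^{-(\sigma-\eta-\sigma')(j-i)}$. This proves (2.4).

As $\varepsilon\to0$, the middle term vanishes, and the sums converge by dominated convergence. ∎

Through (2.3), this defines $g^\varepsilon$ and $\mathcal O^\varepsilon$. They have the form stated in Theorem 1.1.

### 2.4 Removing the cut-off

Let $M$, $z_l$ and $\mathcal O_l$ be as in Theorem 1.1, and put $M_j=L^{-j}M$. For $N$ large, let $K^M_{-N}=\mathcal B_a(u,v)$ on $M_{-N}$, with insertions at the sites $L^Nz_l$. Put $K^M_{j+1}=\mathcal RK^M_j$ for $j\leq-2$.

On a torus, (2.2) is a finite sum, so no smallness is needed here. For all $w$ and $-N\leq j\leq-1$,
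$$
\sum_\beta s^\beta Z^\varepsilon_M\Big(g^\varepsilon(w);\prod_{l\in\beta}\mathcal O_l^\varepsilon(w)(z_l)\Big)=\Xi_{M_j}(K^M_j).\tag{2.6}
$$

**Lemma 2.6.** *For each monomial $s^\beta w^\alpha$ there is $J_1\geq1$, independent of $\varepsilon$ and $M$, with the following property. For $-N\leq j\leq-J_1$, the coefficient of this monomial in $K^M_j$ is:*

- *the periodic copy of $K_{j,w^\alpha}$, if $\beta=\emptyset$;*
- *the copy of $K_{j,sw^\alpha}$ for the field $\mathcal O_l$, centred at $L^{-j}z_l$, if $\beta=\{l\}$;*
- *zero, if $|\beta|\geq2$.*

*Proof.* Choose $J_1$ so large that, at scale $-J_1$, the insertions are sites, and both their mutual distances and the sides of the torus exceed $10mRL$. Here $m$ is the degree of the monomial.

By induction on $j$, the coefficient lives on polymers with at most $m$ sites which contain every insertion in $\beta$. Such a polymer neither winds around the torus nor contains two insertions. Moreover, $(\mathcal RK)(U)$ involves only polymers within distance $L$ of $LU$. The bare coefficients and the recursion therefore agree with those on $\mathbb R^d$. ∎

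These bounds are not uniform in the monomial, so we use only finitely many of them. At scale $j$ choose the weights $h_l=L^{(\delta_l+1)j}$, and write $\|\cdot\|_j$ for the resulting norm. Then
$$
\|\cdot\|_{j+1}\leq\Lambda_1\|\cdot\|_j,\qquad\Lambda_1=L^{\sum_l(\delta_l+1)}.
$$

**Lemma 2.7.** *For $\theta\in(\frac12,1)$ there is $C$ such that the following holds. For each $t\geq1$ there is $J\geq1$ with $L^J\leq Ct^{1/\theta}$ such that*
$$
\|K^M_{-J}\|_{-J}\leq\mathsf b/2
$$
*whenever $N\geq J$ and $|w_a|\leq t^{y_a}$ for all $a$.*

*Proof.* Give $s^\beta w^\alpha$ the weight $\tau=y\cdot\alpha+|\beta|$, which is positive for nonconstant monomials. Put $\mu_j=tL^{\theta j}$. Choose $\tau_*$ with $L^{\tau_*/2}\geq2\Lambda\Lambda_1$.

Let $\widehat K_j$ be the sum of the finitely many terms of $K^M_j$ with $\tau\leq\tau_*$. Let $J_0$ be the largest of the corresponding numbers $J_1$. By Lemma 2.6 and (2.4), with $\eta=(1-\theta)\tau$, a term of weight $\tau$ in $\widehat K_j$ has norm at most $C\mu_j^\tau$ for $-N\leq j\leq-J_0$. The terms of the bare data $u$ and $s_lv_l$ satisfy the same bound at $j=-N$.

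Suppose $\mu_j\leq\mu_*$, where $\mu_*\leq1$ is a small constant. Then $\|\widehat K_j\|_j\leq\mathsf b/4$. Expand $\mathcal R$ in a Taylor polynomial of so high a degree that the remainder at $\widehat K_j$ is $O(\mu_j^{\tau_*})$. In this polynomial, the terms of weight at most $\tau_*$ add up to $\widehat K_{j+1}$, and the finitely many others are $O(\mu_j^{\tau_*})$. The same argument applies to $\mathcal B_a$. Hence, for $j<-J_0$,
$$
\|\mathcal R\widehat K_j-\widehat K_{j+1}\|_{j+1}\leq C_1\mu_j^{\tau_*},\qquad\|K^M_{-N}-\widehat K_{-N}\|_{-N}\leq C_1\mu_{-N}^{\tau_*}.
$$

Decrease $\mu_*$ so that $2C_1\mu_*^{\tau_*}\leq\mathsf b/4$. Let $J\geq J_0$ be minimal with $\mu_{-J}\leq\mu_*$. Then $L^J\leq Ct^{1/\theta}$. We claim that
$$
\|K^M_j-\widehat K_j\|_j\leq2C_1\mu_j^{\tau_*},\qquad-N\leq j\leq-J.
$$
This holds at $j=-N$. If it holds at $j<-J$, then both activities lie in the ball of radius $\mathsf b/2$, so
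$$
\|K^M_{j+1}-\widehat K_{j+1}\|_{j+1}\leq(2\Lambda\Lambda_1+1)C_1\mu_j^{\tau_*}\leq2C_1\mu_{j+1}^{\tau_*}.
$$
This proves the claim, and with it the lemma. ∎

*Proof of Theorem 1.1, assuming Theorem 1.3.* The regularized quantity in the theorem is entire in $w$. It is the coefficient of $s_1\cdots s_k$ in (2.6).

Take $j=-J$ as in Lemma 2.7. By (2.1), for $|w_a|\leq t^{y_a}$ and all small $\varepsilon$, this coefficient is bounded by
$$
\Lambda_1^J\exp\big(C|M|L^{dJ}\big)\leq\exp\big(C'|M|\,t^{d/\theta}\big).
$$

Next fix a Taylor coefficient in $w$. Choose a fixed $j$ so negative that Lemma 2.6 applies to all monomials involved. By (2.6), the Taylor coefficient is a continuous polynomial in finitely many $K_{j,\mathfrak m}$. It converges as $\varepsilon\to0$, by Proposition 2.5.

Uniform bounds on every polydisc, together with convergence of all Taylor coefficients, imply locally uniform convergence. Taking $\theta$ close to $1$ gives (1.3). ∎

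## 3 The Onsager inequality

### 3.1 Strategy for the proof of Theorem 1.3

Reflection positivity bounds a product of fields in different cubes by a product of one-cube quantities. Axiom (A4) bounds each of these by a $2^d$-point function on a fixed torus. This is how a bound uniform in $n$ arises from (A1), which has no such uniformity.

The one-cube quantity diverges when a field approaches a face, and for general positions no single grid avoids all the fields. We therefore use $2^d$ shifted grids. We move every field to a nearby point which is well placed for all of them. Each grid allows one class of fields to be moved back. Logarithmic convexity of the domain of a power series then allows all classes to be moved back at once.

### 3.2 Chessboard estimates

Let $F$ be a product of fields in the interior of a cube $Q$. For a vector $\mathbf k=(k_1,\dots,k_d)$ of even positive integers, fill a torus with $k_1\times\dots\times k_d$ copies of $(Q,F)$ by successive reflections in the faces. Let $Z_{\mathbf k}(F)$ be the resulting correlator. It does not change if $F$ is reflected within $Q$. Put $|\mathbf k|=\prod_\nu k_\nu$ and $\mathbf 2=(2,\dots,2)$.

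**Lemma 3.1.** *We have $Z_{\mathbf k}(F)\geq0$. If a torus $M$ consists of $k_1\times\dots\times k_d$ cubes containing products $F_Q$, then*
$$
\Big|Z_M\Big(\prod_QF_Q\Big)\Big|\leq\prod_QZ_{\mathbf k}(F_Q)^{1/|\mathbf k|},\qquad Z_{\mathbf k}(F)^{1/|\mathbf k|}\leq Z_{\mathbf 2}(F)^{1/2^d}.\tag{3.1}
$$

*Proof.* Cut the torus into $k=k_1$ slabs with operators $\mathsf A_1,\dots,\mathsf A_k$. The Schatten norms satisfy
$$
|\operatorname{Tr}\mathsf A_1\cdots\mathsf A_k|\leq\prod_i\|\mathsf A_i\|_k,\qquad\|\mathsf A\|_k\leq\|\mathsf A\|_2 .
$$
By (A4), $\|\mathsf A\|_k^k=\operatorname{Tr}(\mathsf A\mathsf A^*)^{k/2}$ is the correlator of one slab repeated by reflection. By (A2), the same argument applies in every direction. Applying the first inequality in each direction in turn gives the first bound in (3.1). Doing so with the second inequality gives the second bound. ∎

Define
$$
[F]_Q=\sup_{k\text{ even}}\big(Z_{(k,\dots,k)}(F)/Z_\square\big)^{1/k^d}.
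$$
Then $[1]_Q=1$. Call $x\in Q$ *well placed* if its distance from $\partial Q$ is at least one sixth of the side of $Q$.

**Lemma 3.2.** *i) If $Q$ is divided into $2^d$ equal cubes $Q'$, and no field lies on a face, then $[\prod_{Q'}F_{Q'}]_Q\leq\prod_{Q'}[F_{Q'}]_{Q'}$.*

*ii) There are $c_0\geq1$ and $r_*\in(0,1]$ such that $[v(x)]_Q\leq c_0\|v\|_{r_*\ell}$ whenever $x$ is well placed in a cube $Q$ of side $\ell$.*

*Proof.* i) The reflected pattern on $k^d$ large cubes consists of $(2k)^d$ small ones. Each $F_{Q'}$ occurs $k^d$ times, up to reflection. The first bound in (3.1) gives
$$
Z_{(k,\dots,k)}\Big(\prod_{Q'}F_{Q'}\Big)\leq Z_\square\prod_{Q'}[F_{Q'}]_{Q'}^{k^d}.
$$

ii) Dilate so that $\ell=1$. The second bound in (3.1) gives $[F]_Q\leq\max(1,Z_\square^{-1})\,Z_{\mathbf 2}(F)^{1/2^d}$. For $F=v(x)$, the last correlator has $2^d$ points ranging over a compact set of configurations on a fixed torus. Reflections preserve each $\|\cdot\|_r$, by (1.4). Now apply (A1). ∎

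Let the sides of $M$ be multiples of $2\ell$. The *dyadic grid* with origin $o$ consists of the cubes of the lattices $o+2^{-m}\ell\,\mathbb Z^d$, for $m\geq0$.

**Lemma 3.3.** *Let $Q_i$ be cubes of one dyadic grid, with sides $\ell_i$ and disjoint interiors. If $x_i$ is well placed in $Q_i$, then*
$$
\Big|Z_M\Big(\prod_iv_i(x_i)\Big)\Big|\leq Z_\square^{|M|/(2\ell)^d}\prod_ic_0\|v_i\|_{r_*\ell_i}.
$$

*Proof.* Apply (3.1) to the cubes of side $\ell$. This bounds the left side by $\prod_QZ_\square^{1/2^d}[F_Q]_Q$. Using Lemma 3.2 i), repeatedly subdivide each cube which contains a field and is not one of the $Q_i$. The process ends with the $Q_i$ and with empty cubes. Lemma 3.2 ii) finishes the proof. ∎

### 3.3 Fields in general position

*Proof of Theorem 1.3 a).* The case $n=0$ is contained in Lemma 3.3, so let $n\geq1$. Put
$$
q=2^d,\qquad b=\frac{r_*}{2\sqrt d},\qquad b'=2^qb^{1-q}.
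$$
Fix an integer $m_0\geq1$ with $2^{m_0}b\geq1+b'$.

*Step 1: the grids.* For $\omega\in\{0,\frac13\}^d$, let $\mathcal G_\omega$ be the dyadic grid with origin $\ell\omega$. At every level, and in each coordinate, the planes of the shifted grid are offset from those of the unshifted grid by $\frac13$ or $\frac23$ of the spacing. Two facts follow:

- At a given level, every point is well placed for at least one $\mathcal G_\omega$.
- The centre of a cube of $\mathcal G_0$ is well placed, at that level, for every $\mathcal G_\omega$.

Choose a dyadic side $\ell_i$ with $r_i/(4\sqrt d)<\ell_i\leq r_i/(2\sqrt d)$, and put $\ell_i'=2^{-m_0}\ell_i$. Choose $\omega(i)$ such that $x_i$ is well placed for $\mathcal G_{\omega(i)}$ at side $\ell_i$.

Let $\hat x_i$ be the centre of a cube of $\mathcal G_0$ of side $\ell_i'$ containing $x_i$. Put $a_i=x_i-\hat x_i$, so that $|a_i|\leq\sqrt d\,\ell_i'/2$. Any cube of side at most $\ell_i$ containing $x_i$ or $\hat x_i$ lies in $B(x_i,r_i)$. Such cubes are therefore disjoint for different $i$.

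*Step 2: one grid at a time.* The function
$$
\Psi(\zeta)=Z_M\Big(\prod_iv_i(\hat x_i+\zeta_{\omega(i)}a_i)\Big),\qquad\zeta=(\zeta_\omega)\in[0,1]^q,
$$
is real analytic near $[0,1]^q$. We must bound $\Psi(1,\dots,1)$.

Fix $\omega$, and expand $\Psi$ about the point with $\zeta_\omega=1$ and all other coordinates zero. The Taylor coefficients are sums of correlators of the fields $(a_i\cdot P)^{n_i}v_i/n_i!$. These sit at $x_i$ if $\omega(i)=\omega$, and at $\hat x_i$ otherwise.

Lemma 3.3 applies to them with the grid $\mathcal G_\omega$, using cubes of side $\ell_i$ in the first case and $\ell_i'$ in the second. By Lemma A.2, each power of $a_i\cdot P$ costs a factor $(2^{m_0+1}b)^{-1}$ in the first case and $(2b)^{-1}$ in the second.

The Taylor series therefore converges absolutely for $|\zeta_\omega-1|\leq2^{m_0}b$ and $|\zeta_{\omega'}|\leq b$ for $\omega'\neq\omega$. There it is bounded by
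$$
E=Z_\square^{|M|/(2\ell)^d}\prod_i2c_0\|v_i\|_{r_*\ell_i'/2}.
$$
By real analyticity, it agrees with $\Psi$ on the part of $[0,1]^q$ in this domain. The domain contains the polydisc $|\zeta_\omega|\leq b'$, $|\zeta_{\omega'}|\leq b$, which is centred at $0$.

*Step 3: combining the grids.* Let $\sum_\gamma c_\gamma\zeta^\gamma$ be the Taylor series of $\Psi$ at $0$. By Step 2 and Cauchy's estimate, for every $\omega$,
$$
|c_\gamma|\leq E\,(b')^{-\gamma_\omega}\,b^{-(|\gamma|-\gamma_\omega)} .
$$
The geometric mean of these $q$ bounds is
$$
|c_\gamma|\leq E\,(b'b^{q-1})^{-|\gamma|/q}=E\,2^{-|\gamma|}.
$$
The series thus converges whenever all $|\zeta_\omega|<2$, and by real analyticity it equals $\Psi$ on $[0,1]^q$. Hence $|\Psi(1,\dots,1)|\leq2^qE$.

This proves a) with $c=2^{q+1}c_0$ and with any $\kappa\leq\kappa_0:=2^{-m_0}r_*/(8\sqrt d)$. ∎

### 3.4 Infinite volume and the operator product

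*Proof of Theorem 1.3 b).* Let $M_\ell$ be the cubic torus of side $2\ell$. For $\ell$ large, part a) gives $|Z_{M_\ell}(F)|\leq Z_\square\,\mathcal N$. It remains to show that $Z_{M_\ell}(F)\to Z_\square Z_{\mathbb R^d}(F)$ as $\ell\to\infty$.

By (A3), $Y=Y_0(F)$ belongs to $H^r$ for some $r$. Write $Y=\xi\Omega+Y'$ with $Y'\perp\Omega$. One-point functions of positive dimension vanish on $\mathbb R^d$ by dilation invariance, so $Z_{\mathbb R^d}(F)=\xi$.

By (A1) with $n=1$ and by dilation, there are $C,r_1>0$ with $|Z_{M_\ell}(v(0))|\leq C\|v\|_{r_1\ell}$. Therefore
$$
|Z_{M_\ell}(F)-Z_\square\,\xi|\leq C\|Y'\|_{r_1\ell}\longrightarrow0 .
$$
This proves b) for every $\kappa\leq\kappa_0$. ∎

*Proof of Theorem 1.3 c).* Take $\kappa=\kappa_0/3$, and let $f$ map $B(x,r)$ onto a half-space. Put $r_i'=|f'(x_i)|r_i/2$.

By Lemma A.3, the balls $B(f(x_i),r_i')$ are disjoint and lie in the half-space. By the same lemma and (1.4),
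$$
\|f_{x_i}v_i\|_{\kappa_0r_i'}\leq\|v_i\|_{\kappa r_i}.
$$
Apply b), with $\kappa_0$, to these balls and their mirror images. By (A3),
$$
\|Y_x(F)\|_r^2=Z_{\mathbb R^d}(fF\cdot\vartheta fF)\leq\mathcal N^2 .\qquad∎
$$

This completes the proof of Theorem 1.3, and hence that of Theorem 1.1.

## Appendix A Auxiliary estimates

**Lemma A.1.** *Let $X$ and $\tilde X$ be polymers.*

*i) The set $X'$ is a polymer, and $X^+/L$ lies within distance less than $1$ of $X'$ in the supremum norm.*

*ii) If $X'$ and $\tilde X'$ are at distance greater than $R$, then $X$ and $\tilde X$ are compatible.*

*iii) If $X$ is large, then $|X'|\leq|X|/2$.*

*iv) If $z$ is a site and $Lz\in X$, then $z\in X'$.*

*Proof.* The map $\pi$ turns steps of length at most $R$ into steps of length at most $1$, so $X'$ is connected. Each $x/L$ is within $\frac12$ of $\pi(x)$. For small $X$, the set $X^+$ lies within $n_*R\leq L/4$ of $x_X$. These facts give i) and iv).

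By i), the distance between $X$ and $\tilde X$ in ii) is at least $L(R-2)>R$.

For iii), traverse a spanning tree of $X$ by a walk with at most $2|X|$ steps. Cut the walk into pieces of at most $2n_*$ steps. Each piece has diameter less than $L$, so it meets at most $2^d$ blocks. Hence
$$
|X'|\leq2^d\big(|X|/n_*+1\big)\leq|X|/2 .\qquad∎
$$

**Lemma A.2.** *For $a\in\mathbb R^d$, $v\in\mathcal V$, $r>0$ and $n\geq0$,*
$$
\frac1{n!}\|(a\cdot P)^nv\|_r\leq\Big(\frac{2|a|}r\Big)^n\|v\|_{r/2}.
$$

*Proof.* By homogeneity we may assume $|a|=r/2$. For $v\in H_\Delta$, the vector $(a\cdot P)^nv/n!$ is the component of $e^{a\cdot P}v$ in $H_{\Delta+n}$, so (1.4) applies. Different values of $\Delta$ give orthogonal images. ∎

**Lemma A.3.** *Let $f$ be a Möbius map which is finite on $B(x,r)$, and put $r'=|f'(x)|r/2$. For $\kappa\leq\frac13$,*
$$
B(f(x),r')\subset fB(x,r),\qquad fB(x,\kappa r)\subset B(f(x),3\kappa r').
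$$

*Proof.* This is clear if $f$ is a similarity. Otherwise let $x_\infty=f^{-1}(\infty)$, so that $|x_\infty-x|\geq r$. Then
$$
|f(\xi)-f(x)|=|f'(x)|\,|\xi-x|\,\frac{|x_\infty-x|}{|x_\infty-\xi|}.
$$
For $|\xi-x|=tr$ with $t<1$, the last factor lies between $(1+t)^{-1}$ and $(1-t)^{-1}$. Both inclusions follow. ∎
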